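\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tf}{\vartheta}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\scat}{\mathfrak{D}}
\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\bconv}{conv_{BL}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
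\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Supporting Functions and Duality in Broken Line Convex Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an upper semicontinuous function on a broken line convex set is convex with respect to broken lines exactly when it is an infimum of tropical theta functions shifted by constants. This strengthens the characterization by Jensen's inequality due to Fr\'ias-Medina and Magee. It follows that, in every dimension, the convex integral piecewise linear functions are the tropicalizations of regular functions. We also show that convexity in every seed is a strictly weaker condition, and we prove Borisov's duality for nef-partitions in this setting.
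\end{abstract}

\tableofcontents

\section{Introduction}

Broken line convex geometry studies convexity in the tropicalization $U^\trop(\Q)$ of a cluster variety $U$, with broken lines serving as lines. Its foundations were laid by Fr\'ias-Medina and Magee \cite{FM}, building on \cite{GHKK,CMN}. In this paper we prove its versions of three classical facts:
\begin{enumerate}
\item A closed convex function is the envelope of its affine supporting functions.
\item A convex integral piecewise linear function is the tropicalization of a Laurent polynomial.
\item Nef-partitions of reflexive polytopes come in dual pairs.
\end{enumerate}
As in \cite{FM}, we assume that $U$ and its mirror $U^\vee$ satisfy the full Fock--Goncharov conjecture. They may be of type $\cA$, $\cX$ or $\cA_\prin$, and their tropicalizations carry the canonical pairing $\lra{\cdot,\cdot}$ of \cite{CMMM}. We keep the sign convention of \cite{GHKK,FM}, in which a minimum of linear functions counts as convex.

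\begin{definition}[{\cite[Definition 34]{FM}}]
Let $S\subset U^\trop(\Q)$ be broken line convex. A function $\varphi:S\to\R$ is \emph{convex with respect to broken lines} if $t\mapsto\varphi(\gamma(t))$ is concave for every broken line segment $\gamma$ in $S$.
\end{definition}

Fr\'ias-Medina and Magee characterize these functions by a Jensen inequality for the structure constants of theta functions \cite[Theorem 2]{FM}. Their theorem is a test for convexity. We determine all the functions that pass it.

\begin{theorem}[\S\ref{sec:char}]\label{thm:main}
Let $S\subset U^\trop(\Q)$ be broken line convex and let $\varphi:S\to\R$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\varphi$ is upper semicontinuous and convex with respect to broken lines.
\item[(ii)] $\varphi$ is upper semicontinuous and satisfies the Jensen inequality \eqref{eq:jensen}.
\item[(iii)] $\varphi$ is an infimum of functions $\lra{\cdot,y}+c$, with $y\in(U^\vee)^\trop(\R)$ and $c\in\R$.
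\end{enumerate}
Moreover, let $\varphi$ be convex with respect to broken lines, semicontinuous or not. Then for each $x$ in the relative interior of $S$, some function $\lra{\cdot,y}+c$ is at least $\varphi$ on $S$ and equals $\varphi$ at $x$.
\end{theorem}

The equivalence of (i) and (ii) is the theorem of \cite{FM}; the rest is new. The set $S$ need not be closed, bounded, polyhedral or full-dimensional, and it need not meet the cluster complex.

Gross, Hacking, Keel and Kontsevich conjectured that tropicalizations of regular functions are convex with respect to broken lines \cite[Conjecture 8.11]{GHKK}. This was proved in \cite{KY,CMMM}. We obtain the converse. Call a function \emph{tropical} if it is convex with respect to broken lines, linear on the cones of a finite rational fan, and integer-valued on $U^\trop(\Z)$.

\begin{theorem}[\S\ref{sec:PL}]\label{thm:PL}
The tropical functions on $U^\trop(\Q)$ are exactly the tropicalizations of nonzero regular functions on $U$. Each is $\min_{y\in B}\lra{\cdot,y}$ for a unique minimal finite set $B\subset(U^\vee)^\trop(\Z)$. Those which are not the minimum of two other tropical functions are exactly the tropicalizations of theta functions.
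\end{theorem}

For positive log Calabi--Yau surfaces, the first and last assertions are due to Mandel \cite[Theorem 4.20]{Man}. That tropical theta functions are indecomposable among tropicalizations of regular functions was observed in \cite{CMMM}. Mandel's theorem has one more part: on a surface, a piecewise linear function is convex with respect to broken lines if and only if it is convex in every seed, in the sense of Fock and Goncharov \cite{FG}. This part does not generalize.

\begin{theorem}[\S\ref{sec:seeds}]\label{thm:seeds}
There are four-dimensional mirror cluster varieties $U,U^\vee$ satisfying the full Fock--Goncharov conjecture, and an integral piecewise linear function on $U^\trop(\Q)$ which is convex in every seed but not convex with respect to broken lines.
\end{theorem}

Finally, we treat the problem left open in the introduction of \cite{FM}, which asks for an analogue of Borisov's duality \cite{Bor}. The definitions are in \S\ref{sec:nef}.

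\begin{theorem}[Theorem~\ref{thm:borisov}]
Each nef-partition of a reflexive set $\Delta\subset U^\trop(\Q)$ determines a nef-partition of a reflexive set $\nabla\subset(U^\vee)^\trop(\Q)$. This construction is an involution.
\end{theorem}

The difficulty in Theorem~\ref{thm:main} is to produce a tropical point of $U^\vee$ from $\varphi$. We expand theta functions at a point $x\in S$. The differential $d\varphi_x$ then defines a valuation on the ring spanned by the theta functions over $S$, and we must extend it to a divisor along which the volume form has a pole. If no such divisor existed, a certain period would decay, whereas the expansion shows that it does not. This use of periods is modelled on the work of Duistermaat and van der Kallen on constant terms \cite{DvdK}. The example in Theorem~\ref{thm:seeds} draws on Zhou's study of chambers outside the cluster complex \cite{Zhou}. A parallel convexity theory for polyptych lattices is developed in \cite{EHM}.

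The double dual formula for sets is stated in \cite[Proposition 70]{FM}, but the proof given there assumes that a separating tropical half-space exists. We do not use that formula. We prove it for bounded sets with the origin in their interior (Corollary~\ref{cor:polar}), which is what reflexive sets require. We do not prove it for arbitrary sets.

\section{Background}

\subsection{Results from \cite{FM} and \cite{CMMM}}\label{sec:results}

Fix a seed. It gives a torus $\operatorname{Spec}\Q[L]\subset U^\vee$ and identifies $U^\trop(\Z)$ with $L$ and $(U^\vee)^\trop(\Z)$ with $L^*$. The words \emph{linear}, \emph{concave} and \emph{interior} refer to this chart. A point $y\in(U^\vee)^\trop(\R)=L^*_\R$ is the monomial valuation
\[
y\Big(\sum c_mz^m\Big)=\min_{c_m\neq0}y(m).
\]
For $q\in L$, the theta function $\tf_q$ has non-negative integer coefficients and contains $z^q$. The structure constants $\alpha_{p,q}^r$ are non-negative, and $\alpha_{p,q}^{p+q}\geq1$ \cite[\S7]{GHKK}.

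For integral tropical points, \cite{CMMM} proves \emph{reciprocity}, $y(\tf_x)=x(\tf_y)$, and \emph{valuative independence}, $y(\sum c_x\tf_x)=\min_{c_x\ne0}y(\tf_x)$. We set $\lra{x,y}=a^{-1}y(\tf_{ax})$ for any integer $a>0$ with $ax\in L$, and we allow $y$ to be real. Sums with positive coefficients have no cancellation, so
\begin{equation}\label{eq:min}
\lra{p,y}+\lra{q,y}=\min\{\lra{r,y}:\alpha_{p,q}^r\neq0\}.
\end{equation}

A set $S$ is \emph{broken line convex} if it contains every broken line segment with endpoints in $S$. By \cite[Theorem 6.1]{CMN}, as adapted in \cite[\S2]{FM}, this holds if and only if, for all integers $a,b\ge0$ and integral points $p\in aS$ and $q\in bS$, the condition $\alpha_{p,q}^r\neq0$ implies $r\in(a+b)S$.

\begin{theorem}[{\cite[Proposition 35, Remark 36]{FM}}]\label{thm:FM}
A function $\varphi$ on a broken line convex set $S$ is convex with respect to broken lines if and only if
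\begin{equation}\label{eq:jensen}
a\,\varphi(s)\geq\sum_i a_i\varphi(s_i),\qquad a=\sum_i a_i,
\end{equation}
whenever $s,s_i\in S$, $a_i\in\Q_{\geq0}$, the points $as$ and $a_is_i$ are integral, and $\tf_{as}$ occurs in $\prod_i\tf_{a_is_i}$.
\end{theorem}

The theorem is stated in \cite{FM} for $\Q$-valued functions, and its proof applies unchanged to real values. By \eqref{eq:min}, each $\lra{\cdot,y}$ is convex with respect to broken lines. In particular it is concave and continuous.

We write $S+_\tf T$ for the tropical Minkowski sum: the set of $x$ with $\alpha_{as,at}^{ax}\neq0$ for some $s\in S$, $t\in T$ and $a>0$. It is associative and preserves broken line convexity \cite[Lemma 20, Proposition 22]{FM}.

\subsection{Scattering diagrams}\label{sec:scat}

We recall some facts about $\cA_\prin$ from \cite[\S\S1, 3, 6]{GHKK}. They do not require the Fock--Goncharov conjecture.

The exponents of the initial walls freely generate a monoid $P\subset L$. A term $z^{q+u}$ in an expansion of $\tf_q$ has $u\in P$, and its \emph{order} is the sum of the coordinates of $u$. Only finitely many walls matter up to order $k$. We call the components of the complement of the rational hyperplanes that they span \emph{$k$-chambers}.
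\begin{enumerate}
\item[(S1)] Crossing a wall in $n^\perp$ acts by $z^m\mapsto z^mf^{\pm n(m)}$, where $f$ is a power series with constant term $1$ in a monomial $z^u$ with $0\neq u\in P\cap n^\perp$. This preserves the volume form $\varpi=\bigwedge_i\dlog z_i$.
\item[(S2)] Each $k$-chamber $\sigma$ has expansions $\tf_{q,\sigma}=z^q+\cdots$ up to order $k$, which are sums over broken lines with positive coefficients. Expansions in different chambers are related by wall-crossing. The positive chamber gives $\tf_q$.
\item[(S3)] If $r\in\overline\sigma$ and $r-p-q$ has order at most $k$, then $\alpha_{p,q}^r$ is the coefficient of $z^r$ in $\tf_{p,\sigma}\tf_{q,\sigma}$ \cite[Definition-Lemma 6.2, Proposition 6.4]{GHKK}.
\end{enumerate}

\subsection{Volume forms and periods}

The form $\varpi$ has at worst a simple pole along every divisorial valuation of $\Q(L)$. The valuations along which it has a pole are the monomial ones, given by primitive elements of $L^*$ \cite[\S1]{GHK}. We also need the classical description of the exponents of the Gauss--Manin connection.

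\begin{theorem}[\cite{Katz}; see also \cite{St} and {\cite[\S5]{SZ}}]\label{thm:katz}
Let $B$ be a smooth affine curve over a field of characteristic zero, and let $b\in B$ be a closed point with ideal $\mathfrak m$. Let $\pi:W\to B$ be projective and surjective with $W$ smooth. Let $D\supset\pi^{-1}(b)$ be a simple normal crossing divisor, such that over $B\setminus b$ the map $\pi$ is smooth and $D$ has relative normal crossings.

Then $\cH=\mathbb H^e(W,\Omega^\bullet_{W/B}(\log D))$ is a finitely generated module, and its Gauss--Manin connection has a logarithmic pole at $b$. The eigenvalues of the residue on $\cH/\mathfrak m\cH$ lie in $[0,1)\cap\Q$.
\end{theorem}

\section{Tropical points from local expansions}

\begin{definition}
A \emph{convex pair} consists of a set $C\subset L_\Q$ stable under multiplication by $\Q_{\geq0}$ and a positively homogeneous function $\varphi:C\to\R$, with the following property. For $p,q\in C\cap L$, the theta functions $\tf_p,\tf_q$ are Laurent polynomials, and
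\[
\alpha_{p,q}^r\neq0\quad\Longrightarrow\quad r\in C\ \text{ and }\ \varphi(r)\geq\varphi(p)+\varphi(q).
\]
\end{definition}

Fix a convex pair with $C\neq\{0\}$. Let $L'$ be the intersection of $L$ with the span of $C$, and let $d=\rk L'$. Let $R\subset\Q[L]$ be the ring spanned by the $\tf_q$ with $q\in C\cap L$. Since $\alpha_{p,q}^{p+q}\geq1$, the set $C$ is convex and $\varphi$ is concave. So $\varphi$ extends continuously to the relative interior $C_\R^{\rm ri}$ of the real cone spanned by $C$.

Until Theorem~\ref{thm:cone} we work with $\cA_\prin$.

\subsection{Expansions at a generic point}

Call $x\in C_\R^{\rm ri}$ \emph{generic} if every rational hyperplane through $x$ contains $L'$. Fix such a point, and a vector $w\in L_\R$ lying in no rational hyperplane. Let $\sigma_k$ be the $k$-chamber containing $x+\epsilon w$ for small $\epsilon>0$. As $k\to\infty$, the wall-crossings from the positive chamber to $\sigma_k$ converge to a ring homomorphism $\mathfrak p$ from $\Q[L]$ to its $P$-adic completion. This homomorphism is injective and preserves $\varpi$. Put $\tf_{q,x}=\mathfrak p(\tf_q)$.

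\begin{lemma}\label{lem:support}
Let $q\in C\cap L$ and let $F$ be an exponent of $\tf_{q,x}$. Then $F\in L'$. If $\varphi$ is differentiable at $x$, then $d\varphi_x(F)\geq\varphi(q)$.
\end{lemma}

\begin{proof}
Let $\Sigma_k$ be the set of $k$-chambers whose closures contain $x$. We show by induction on $k$ that, for $\sigma\in\Sigma_k$, all exponents of $\tf_{q,\sigma}$ of order at most $k$ lie in $L'$.

Near $x$, the chambers of $\Sigma_k$ are separated by hyperplanes containing $L'$. By (S1) and induction, crossing these fixes the terms of order less than $k$. It changes a term of order $k$ only in higher order. So up to order $k$, the expansion $\tf_{q,\sigma}$ is the same for all $\sigma\in\Sigma_k$.

Let $F$ be one of its exponents. Take $r\in L'$ large, with direction close to that of $x$. Then $r\in C$, and $r+F\in\overline\sigma$ for some $\sigma\in\Sigma_k$. By (S2) and (S3), $\alpha_{q,r}^{r+F}>0$. Hence $r+F\in C$, so $F\in L'$, completing the induction.

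We also get $\varphi(q)\leq\varphi(r+F)-\varphi(r)\leq n_r(F)$ for any supergradient $n_r$ of $\varphi$ at $r$. If $\varphi$ is differentiable at $x$, then $n_r\to d\varphi_x$ as the direction of $r$ tends to that of $x$.
\end{proof}

\subsection{Extending a valuation}

\begin{prop}\label{prop:period}
Let $x$ be generic and let $n$ be a rational linear form on $L'$. Assume:
\begin{enumerate}
\item[(a)] for each $q\in C\cap L$, the form $n$ is bounded below on the exponents of $\tf_{q,x}$;
\item[(b)] there are linearly independent $q_1,\dots,q_d\in C\cap L$ such that $n(F)\geq n(q_i)$ for every exponent $F$ of $\tf_{q_i,x}$.
\end{enumerate}
Then there is $y\in L^*_\Q$ such that, for every nonzero $f\in R$,
\[
y(f)=\min\{n(F):F\text{ is an exponent of }\mathfrak p(f)\}.
\]
\end{prop}

\begin{proof}
If $n=0$, take $y=0$. Assume $n\neq0$.

\smallskip\noindent\emph{Step 1: fields of series.}
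Choose an injective linear map $\chi:L_\Q\to\R$ which is positive on $P\setminus0$. Let $\KK$ be the field of series $\sum_{m\in L_\Q}c_mz^m$, with $c_m\in\Q$, whose exponents have bounded denominators and which have finitely many terms below any bound on $\chi$. Let $\KK'$ be the subfield of series with exponents in $L'_\Q$.

The series in $\KK'$ on whose exponents $n$ is bounded below form a ring. The minimum of $n$ is a valuation $v$ on this ring, and it extends to the fraction field $\FF\subset\KK'$. For $\xi\in(L')^*_\Q$, define the derivation $\partial_\xi z^m=\xi(m)z^m$. For $f\in\FF^\times$ we have
\begin{equation}\label{eq:der}
v(\partial_\xi f)\geq v(f),\qquad v\big(\partial_nf-v(f)f\big)>v(f).
\end{equation}

Use $\mathfrak p$ to regard $K=\Q(L)$ as a subfield of $\KK$. By Lemma~\ref{lem:support} and (a), the field $K'=\Frac R$ lies in $\FF$. We must show that $v|_{K'}$ is the restriction of a rational monomial valuation of $K$.

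Termwise differentiation, $dz^m=z^m\otimes m$, gives a map of complexes $\Omega^\bullet_{K/\Q}\to\KK\otimes\bigwedge^\bullet L$. It sends $\varpi$ to a nonzero constant. Therefore $\KK\otimes_K\Omega^1_{K/\Q}\cong\KK\otimes L$. Differentials of elements of $K'$ land in $\KK'\otimes L'$, so $K'$ has transcendence degree at most $d$.

\smallskip\noindent\emph{Step 2: a curve.}
By (b), there are Laurent monomials $\tau_1,\dots,\tau_d$ in the $\tf_{q_i}$ of the form $\tau_i=z^{m_i}u_i$, where
\begin{itemize}
\item $m_1,\dots,m_d$ is a basis of $L'_\Q$ with $n(m_1)>0$ and $n(m_2)=\dots=n(m_d)=0$;
\item each $u_i$ lies in the group $\mathbb G$ of series with constant term $1$ whose exponents $u$ lie in $P\cap L'$ and satisfy $n(u)\geq0$.
\end{itemize}
The group $\mathbb G$ is divisible, and $v$ vanishes on it. We have
\[
\bigwedge_i\dlog\tau_i=J\bigwedge_i\dlog z^{m_i}\qquad\text{with }J\in\mathbb G.
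\]
So the $\tau_i$ form a transcendence basis of $K'$.

A nonzero polynomial in $\tau_2,\dots,\tau_d$ has $n\geq0$ on all its exponents, and $n=0$ on its $\chi$-least exponent. Thus $v$ is trivial on $k_0=\Q(\tau_2,\dots,\tau_d)$. It therefore defines a closed point $b$ of the curve over $k_0$ with function field $K'$.

Let $\xi_i$ be the basis dual to $m_i$, so that $\xi_1=n/v(\tau_1)$. Let $\partial=\sum a_i\partial_{\xi_i}$, with $a_i\in\FF$, be the derivation satisfying $\partial\log\tau_j=\delta_{1j}$. The matrix $(\partial_{\xi_i}\log\tau_j)$ has entries of non-negative valuation and determinant $J$. By \eqref{eq:der}, its first row is $(1,0,\dots,0)$ up to terms of positive valuation. Hence $v(a_i-\delta_{1i})>0$ for all $i$, and
\begin{equation}\label{eq:euler}
v\Big(\partial f-\frac{v(f)}{v(\tau_1)}f\Big)>v(f)\qquad(f\in\FF^\times).
\end{equation}

\smallskip\noindent\emph{Step 3: a period.}
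Put $e=\rk L-d$, and consider the map
\[
\lambda:\Omega^e_{K/K'}\longrightarrow\KK\otimes\textstyle\bigwedge^e(L/L')\cong\KK\longrightarrow\KK',
\]
where the last arrow keeps the terms with exponents in $L'_\Q$. This map is $K'$-linear and kills exact forms. So it is defined on the top de Rham cohomology $H$ of $K/K'$.

The complex $\KK\otimes\bigwedge^\bullet(L/L')$ has a Gauss--Manin connection too, constructed from the filtration of $\KK\otimes\bigwedge^\bullet L$ by powers of $L'$. It differentiates coefficients in the directions of a splitting of $L$. The map in Step 1 respects the filtrations, so it respects the connections. Hence
\begin{equation}\label{eq:flat}
\lambda(\nabla_\partial h)=\partial\lambda(h)\qquad(h\in H).
\end{equation}
All of this applies equally to $K'(s)\subset K(s)$, where $s=z^{m_1/a}u_1^{1/a}\in\FF$ is an $a$-th root of $\tau_1$.

Define $\eta\in\Omega^{e+1}_{K/k_0}$ and $\omega\in\Omega^e_{K/K'}$ by
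\[
\varpi=\eta\wedge\dlog\tau_2\wedge\dots\wedge\dlog\tau_d,\qquad\eta=\omega\wedge\dlog\tau_1.
\]
Then $\lambda(\omega)$ is a nonzero rational multiple of $J^{-1}$. In particular,
\begin{equation}\label{eq:unit}
\lambda(\omega)\in\FF\qquad\text{and}\qquad v(\lambda(\omega))=0.
\end{equation}

\smallskip\noindent\emph{Step 4: a pole.}
Resolve singularities to get a model $\pi:(W,D)\to(B,b)$ of $K'\subset K$ over $k_0$, as in Theorem~\ref{thm:katz}. We may assume that $D$ contains the poles of $\eta$, which are simple. Shrinking $B$, we may assume that $\tau_1$ is a unit on $B\setminus b$ and that $\dlog\tau_1$ generates $\Omega^1_B(\log b)$.

Suppose that $\eta$ has no pole along any component of $\pi^{-1}(b)$. Then for large $a$, the form $\tau_1^{-1}\eta^{\otimes a}$ is a regular section of $\Omega_W^{e+1}(\log D)^{\otimes a}$. Let $s=\tau_1^{1/a}$. Choose a model $(W_1,D_1)\to(B_1,b_1)$ of $K'(s)\subset K(s)$ of the same kind, with $b_1$ given by $v$. We may assume that it maps to the first model and that $D_1$ contains the preimage of $D$.

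Logarithmic pluricanonical forms pull back to logarithmic pluricanonical forms. So $s^{-1}\eta$ is a section of $\Omega^{e+1}_{W_1}(\log D_1)$. Thus $s^{-1}\omega$ defines a class in the module $\cH$ of Theorem~\ref{thm:katz} for the second model. We localize $\cH$ at $b_1$ and write $\mathfrak m$ for the maximal ideal. Restriction to the generic point defines $\lambda$ on $\cH$.

Let $\cN=\{h\in\cH:\lambda(h)\in\FF\}$. It is a finitely generated submodule, it is stable under $\nabla_\partial$ by \eqref{eq:flat}, and $\cN\cap\mathfrak m\cH=\mathfrak m\cN$. The operator $\nabla_\partial$ induces a positive rational multiple of the residue. So by Theorem~\ref{thm:katz} there is a polynomial $Q$, with non-negative rational roots, such that $Q(\nabla_\partial)\cN\subset\mathfrak m\cN$.

Choose $h\in\cN$ minimizing $\mu=v(\lambda(h))$. Then $v(Q(\partial)\lambda(h))>\mu$. By \eqref{eq:euler}, this forces $Q(\mu/v(\tau_1))=0$, so $\mu\geq0$. But \eqref{eq:unit} shows that $s^{-1}\omega$ lies in $\cN$ and that its period has valuation $-v(s)<0$. This is a contradiction.

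Therefore $\eta$ has a pole along some component $E$ of $\pi^{-1}(b)$. Spreading out over $\Q$, we see that $\ord_E$ is a divisorial valuation of $K$ along which $\varpi$ has a pole. It is therefore monomial. Its restriction to $K'$ is a positive rational multiple of $v$, and rescaling gives $y$.
\end{proof}

\subsection{Passing to the limit}

The differential of $\varphi$ need not be rational, so we will approximate it. The resulting tropical points may be unbounded, and the next lemma deals with this.

\begin{lemma}\label{lem:limit}
Let $R$ be any subalgebra of $\Q[L]$. Let $y_j\in L^*_\R$ be a sequence such that $y_j(f)$ has a finite limit $w(f)$ for every nonzero $f\in R$. Then $w=y|_R$ for some $y\in L_\R^*$.
\end{lemma}

\begin{proof}
We use induction on $\rk L$. If $(y_j)$ has a bounded subsequence, take a limit point.

Otherwise we may assume $|y_j|\to\infty$ and $y_j/|y_j|\to u$. Then $u(f)=0$ for all nonzero $f\in R$. Keeping only the terms with exponents in $u^\perp$ is therefore an injective homomorphism $R\to\Q[L\cap u^\perp]$, $f\mapsto\bar f$. For each $f$, we have $y_j(f)=y_j(\bar f)$ for large $j$. By induction there is $y'\in L_\R^*$ with $w(f)=y'(\bar f)$. Put $y_t=y'+tu$. Then $y_t(f)\leq w(f)$, with equality once $t$ exceeds a bound depending on $f$.

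Monomial valuations are Abhyankar, and so are their restrictions to subfields. Hence there is a transcendence basis $f_1,\dots,f_l\in R$ of $\Frac R$ whose initial forms for $w$ are algebraically independent. Choose $t_0$ with $y_t(f_i)=w(f_i)$ for all $i$ and all $t\geq t_0$. For such $t$ we have $y_t\geq w$ on $\Q[f_1,\dots,f_l]$, and hence $y_t=w$ there.

A valuation has only finitely many extensions to a finite field extension. So for $f\in R$, the continuous function $t\mapsto y_t(f)$ takes finitely many values on $[t_0,\infty)$. It is therefore constant, and $y_{t_0}|_R=w$.
\end{proof}

\begin{theorem}\label{thm:cone}
Let $(C,\varphi)$ be a convex pair for a cluster variety of type $\cA$, $\cX$ or $\cA_\prin$.
\begin{enumerate}
\item For every $x_0$ in the relative interior of $C$, there is $y\in L^*_\R$ with $\lra{\cdot,y}\geq\varphi$ on $C$ and $\lra{x_0,y}=\varphi(x_0)$.
\item Suppose that $\varphi$ agrees with an integral linear form $n$ on a nonempty relatively open subcone of $C$. Then there is $y\in L_\Q^*$, integer-valued on $R\setminus0$, with $\varphi\leq\lra{\cdot,y}\leq n$ on $C$.
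\end{enumerate}
\end{theorem}

\begin{proof}
First consider $\cA_\prin$. For (2), take $x$ generic in the subcone. Lemma~\ref{lem:support} gives (a), and it gives (b) for $q_i$ in the subcone. Let $y$ be as in Proposition~\ref{prop:period}. Then $y(\tf_q)\geq\varphi(q)$ by Lemma~\ref{lem:support}, and $y(\tf_q)\leq n(q)$ because $q$ is an exponent of $\tf_{q,x}$.

For (1), let $x$ be a generic point at which $\varphi$ is differentiable. Such points are dense. Choose an arbitrarily small linear form $\epsilon$ on $L'_\R$ such that $n=d\varphi_x+\epsilon$ is rational and, for some $c>0$, we have $\epsilon\geq c$ on $(P\cap L')\setminus0$. By Lemma~\ref{lem:support}, each exponent $q+u$ of $\tf_{q,x}$ satisfies
\[
n(q+u)\geq\varphi(q)+\epsilon(q)+\epsilon(u).
\]
This gives (a). It also gives the inequality in (b) for every $q$ with $d\varphi_x(q)-\varphi(q)\leq c$. By homogeneity and differentiability, $d\varphi_x(q)-\varphi(q)\to0$ as $q\to\infty$ within a bounded distance of the ray through $x$. Such lattice points span $L'$, so (b) holds. Proposition~\ref{prop:period} now gives $y$ with
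\[
\varphi(q)+\epsilon(q)\leq y(\tf_q)\leq n(q)\qquad(q\in C\cap L).
\]
For $f=\sum c_q\tf_q\neq0$, the $\chi$-least $q$ with $c_q\neq0$ is an exponent of $\mathfrak p(f)$. So $y(f)$ lies between the minimum of $\varphi+\epsilon$ and the maximum of $n$ on these $q$.

Let $x\to x_0$ and $\epsilon\to0$. The forms $n$ stay bounded, and $R$ is countable. After passing to a subsequence, $n$ converges to a form $n_0$ with $n_0(x_0)=\varphi(x_0)$, and $y(f)$ converges for every nonzero $f\in R$. Lemma~\ref{lem:limit} provides $y$ with $\varphi\leq\lra{\cdot,y}\leq n_0$ on $C$. This proves (1).

The other types reduce to $\cA_\prin$ by \cite[Construction 7.11]{GHKK}. The theta functions on $\cX$ are those of $\cA_\prin$ indexed by a saturated sublattice. So $(C,\varphi)$ is also a convex pair for $\cA_\prin$, and we restrict $y$ to the sublattice.

The theta functions on $\cA$ come from those of $\cA_\prin$ by setting the principal coefficients $t_i$ equal to $1$. By positivity, $(C,\varphi)$ pulls back to a convex pair for $\cA_\prin$. The resulting $y$ is non-negative on each $t_i^{\pm1}$, so $y(t_i)=0$. By positivity again, setting $t_i=1$ does not change its value on a theta function. In case (2), $y$ is integral on the span $R$ upstairs, and hence on the theta functions downstairs. Valuative independence then gives integrality on their span.
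\end{proof}

\section{Convex functions on $U^\trop(\Q)$}

\subsection{Characterization by supporting functions}\label{sec:char}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:FM} shows that (i) and (ii) are equivalent. An infimum of continuous functions satisfying \eqref{eq:jensen} is upper semicontinuous and satisfies \eqref{eq:jensen}. So (iii) implies (ii).

Let $\varphi$ be convex with respect to broken lines. Add an isolated frozen variable, which replaces $L$ by $L\oplus\Z$. Set
\[
C=\{(ts,t):s\in S,\ t\in\Q_{\geq0}\},\qquad\widetilde\varphi(ts,t)=t\varphi(s).
\]
By \S\ref{sec:results}, this is a convex pair. Theorem~\ref{thm:cone}(1), applied at $(x,1)$, gives a point $(y,c)$. This proves the last assertion of the theorem.

Now assume (i), and let $\psi\geq\varphi$ be the infimum of all functions $\lra{\cdot,y}+c$ lying above $\varphi$. It is concave and equals $\varphi$ on the relative interior of $S$. Let $x\in S$, let $x'$ be in the relative interior, and put $x_t=(1-t)x+tx'$. For rational $0<t<1$,
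\[
\varphi(x_t)=\psi(x_t)\geq(1-t)\psi(x)+t\psi(x').
\]
Letting $t\to0$, upper semicontinuity gives $\varphi(x)\geq\psi(x)$. This proves (iii).
\end{proof}

\subsection{Piecewise linear functions}\label{sec:PL}

\begin{proof}[Proof of Theorem~\ref{thm:PL}]
By valuative independence, the tropicalization of $\sum_{y\in B}c_y\tf_y$, with all $c_y\neq0$, is $\min_{y\in B}\lra{\cdot,y}$. This is a tropical function.

Conversely, let $\varphi$ be tropical. Apply Theorem~\ref{thm:cone}(2), with $C=L_\Q$, to each maximal cone of its fan. We obtain finitely many $y$ with $\lra{\cdot,y}\geq\varphi$ everywhere and equality on the corresponding cone. So $\varphi$ is the minimum of these functions.

Each such $y$ is integer-valued on $R=\mathcal O(U^\vee)$. To see that $y\in L^*$, it suffices to show that $\Frac R=\Q(L)$. For types $\cA$ and $\cA_\prin$, the coordinates of the torus lie in $R$. For type $\cX$, a Laurent polynomial is regular once it has no pole along finitely many divisors $E$ in the adjacent tori \cite[Theorem 3.9]{GHK}. The leading monomials of theta functions exhaust $L$, so $R$ has transcendence degree $\rk L$. Hence some nonzero $g\in R$ vanishes along every $E$. Then each $z^mg^a$ lies in $R$ for large $a$, as required.

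Suppose that $y,y'$ are integral and that $\lra{\cdot,y}=\lra{\cdot,y'}$ on an open cone. At a suitable integral point of this cone, $\tf_y$ and $\tf_{y'}$ have the same unique minimizing monomial. A linear combination cancels it, so $y=y'$ by valuative independence. Therefore the minimal set $B$ consists exactly of the $y$ for which $\lra{\cdot,y}$ agrees with $\varphi$ on an open cone.

If $|B|>1$, then $\varphi$ is the minimum of two other tropical functions. If instead $\lra{\cdot,y}=\min(\varphi_1,\varphi_2)$, then $y$ belongs to the set $B$ of some $\varphi_i$. In that case $\varphi_i\leq\lra{\cdot,y}$, so $\varphi_i=\lra{\cdot,y}$.
\end{proof}

\section{Convexity in every seed}\label{sec:seeds}

A function is \emph{convex in every seed} if it is concave, in the ordinary sense, in the chart of every seed. In this section we prove Theorem~\ref{thm:seeds}.

\subsection{The cluster variety}

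Let $U^\vee=\cA$ and $U=\cX$ be given by the exchange matrix $(\epsilon_{ij})$ with rows
\[
v_1=(0,2,-2,-1),\quad v_2=(-2,0,2,-1),\quad v_3=(2,-2,0,-1),\quad v_4=(1,1,1,0).
\]
This is the Markov quiver with one extra vertex, and the matrix is invertible. The scattering diagram $\scat$ lies in $\R^4$, with coordinates $x_i$, and has initial walls $(\{x_i=0\},1+z^{v_i})$. We regard $n\in\Z^4$ as a linear form and put $v(n)=\sum n_iv_i$. Set
\[
\delta=x_1+x_2+x_3,\qquad n_0=(6,6,6,1),\qquad m_0=v(n_0)=(1,1,1,-18).
\]

We use two facts about the Markov quiver. First, its cluster complex does not contain the negative chamber. Second, it satisfies the full Fock--Goncharov conjecture with principal coefficients. Both are in \cite{Zhou}.

The walls of $\scat$ whose normals have $n_4=0$ form the pullback $\scat'$ of the Markov diagram under $\R^4\to\R^3$ \cite{Mul}. To any fixed order, a path on which $x_1,x_2,x_3$ are bounded and $|x_4|$ is large crosses only walls of $\scat'$.

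Let $A_1,\dots,A_4$ be the initial cluster variables, which are the coordinates $z_i$. Mutation at $4$ gives $A_4^{-1}(1+z^{v_4})$. So the orthants with signs $(+,+,+,+)$ and $(+,+,+,-)$ are both cluster chambers.

\begin{lemma}\label{lem:FG}
The full Fock--Goncharov conjecture holds for $U$ and $U^\vee$.
\end{lemma}

\begin{proof}
In full rank the conjecture does not depend on the frozen variables, and it passes from $\cA$ to $\cX$. Indeed, split a Laurent polynomial according to the cosets of the lattice spanned by the mutable $v_i$. Each piece is a monomial times a polynomial in the $z^{v_i}$. Its regularity and its theta expansion depend only on that polynomial and on the mutable exponents of the monomial. In particular, the conjecture holds for the variety $\cA'$ obtained by freezing the vertex $4$, whose diagram is $\scat'$. Write $\tf_q'$ for its theta functions. For the grading by $\delta$, the lowest-degree part of $\tf_q$ is $\tf_q'$.

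If $q$ is in the negative orthant, then the expansion of $\tf_q$ there is $z^q$. Transport it to the orthant $(+,+,+,-)$ through the region $x_4\ll0$. The result is $\tf'_q$, a Laurent polynomial. So the set $\Theta$ of polynomial theta functions contains the negative orthant \cite[Proposition 7.1]{GHKK}. It contains the positive orthant and is closed under addition \cite[Theorem 7.5]{GHKK}. Hence $\Theta=\Z^4$.

Let $f$ be regular on $\cA$. By \cite[Theorem 6.8]{GHKK}, $f$ has a formal expansion $\sum c_q\tf_q$ which is independent of the seed. In each seed, its support lies in finitely many translates of that seed's monoid $P$. The initial seed shows that $\delta(q)$ is bounded below on the support. In the seed mutated at $4$, the point $q$ becomes $q+\max(0,q_4)v_4$, and $P$ is generated by $v_1,v_2,v_3,-v_4$. So $\delta(q)$ is also bounded above.

The lowest-degree part of $f$ is regular on $\cA'$, so it is a finite combination of the $\tf_q'$. Thus only finitely many $q$ in the support have minimal $\delta(q)$. Subtracting these terms and repeating shows that the expansion is finite.
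\end{proof}

Let $\cU=\mathcal O(\cA)$ and $X_i=z^{-v_i}=\prod_kA_k^{\epsilon_{ki}}$. A point $x=\sum a_kv_k$ defines the monomial valuation with $x(A_k)=a_k$, and then $x(X_i)=x_i$. Likewise, the chart of a seed $\vb s$ has coordinates $x(X_i^{\vb s})$. Mutation at $j$ negates $x_j$ and replaces the other $x_i$ by
\begin{equation}\label{eq:mut}
x_i+[\epsilon_{ij}]_+x_j+\epsilon_{ji}[x_j]_+,\qquad\text{where }[a]_+=\max(a,0).
\end{equation}
For nonzero $f\in\cU$, the function $x\mapsto x(f)$ is convex in every seed.

A Laurent polynomial lies in $\cU$ if and only if, for all $k$ and all $a>0$, the coefficient of $A_k^{-a}$ is divisible by $(1+X_k)^a$ \cite[Corollary 1.9]{BFZ}. Put
\[
F_1=1+X_1(1+X_2)^2+X_1X_2^2(2X_3+X_3^2)+X_1^2X_2^2X_3^2,
\]
and define $F_2,F_3$ by cyclic symmetry. The only negative powers of cluster variables in $F_1/A_1$ are $A_1^{-1}$, $A_2^{-2}$ and $A_3^{-2}$. The terms of $F_1$ contributing to them are, respectively,
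\[
(1+X_1)(1+X_1X_2^2X_3^2),\qquad X_1(1+X_2)^2,\qquad X_1X_2^2(1+X_3)^2.
\]
Thus $F_i/A_i\in\cU$. It follows that
\[
G=\prod_{i=1}^3\frac{F_i}{A_i}=X_4F_1F_2F_3\qquad\text{and}\qquad H=\frac{1+G}{A_4}
\]
lie in $\cU$; for $H$, note that the coefficient of $A_4^{-1}$ is $1+X_4$.

Write $t(x)=x(G)$ and $h(x)=3x(H)$, so that $h=-\delta+3\min(0,t)$. Where $x_1,x_2,x_3\leq0$, we have $t=n_0$.

\subsection{A wall which no seed detects}

Define
\[
\Gamma=\{x_1,x_2,x_3<0,\ n_0\geq0\},\qquad\mathfrak f=\Gamma\cap n_0^\perp.
\]

\begin{lemma}\label{lem:wall}
Some wall of $\scat$ contains a relatively open part of $\mathfrak f$, and its function contains $z^{m_0}$.
\end{lemma}

\begin{proof}
Let $\mathfrak q$ be the wall-crossing of $\scat'$ from the positive to the negative octant. Consider the broken line for $A_1$ whose projection to $\R^3$ bends at
\[
(0,10,-6),\quad(-5,0,4),\quad(1,-4,0),\quad(0,-2,-2).
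\]
At these points it picks up $z^{v_1}$, $z^{2v_2}$, $z^{2v_3}$ and $z^{v_1}$. Its successive exponents project to $(1,0,0)$, $(1,2,-2)$, $(-3,2,2)$, $(1,-2,2)$ and $(1,0,0)$. It bends only at initial walls and ends in the negative octant, and this persists under a small generic perturbation.

So $\mathfrak q(A_1)$ contains $A_1z^{2(v_1+v_2+v_3)}$. By symmetry and positivity, $\mathfrak q(z^{v_4})=\mathfrak q(A_1A_2A_3)$ contains $z^{m_0}$.

A line parallel to the $x_4$-axis over the positive octant crosses only the initial wall $\{x_4=0\}$. Also, $\mathfrak q$ fixes $A_4$. By consistency, the wall-crossing down a generic parallel line over the negative octant sends $A_4$ to $A_4(1+\mathfrak q(z^{v_4}))$. Every wall crossed by that line has a normal with $n_4\geq1$. Since $n_0$ has last coordinate $1$, the term $z^{m_0}$ comes from a single wall with normal $n_0$.
\end{proof}

\begin{lemma}\label{lem:linear}
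The chart of every seed is linear on a neighbourhood of $\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:mut}, it suffices to show that no coordinate of any seed vanishes at a point of $\Gamma$. Suppose otherwise, and take a shortest mutation sequence ending in a seed $\vb s$ whose $j$-th coordinate vanishes somewhere on $\Gamma$.

The coordinates of $\vb s$ are then linear near $\Gamma$. By \eqref{eq:mut}, they form a basis $c^1,\dots,c^4$ of $\Z^4$ with $c^i(v(c^k))=\epsilon^{\vb s}_{ki}$. Put $c=c^j$. Up to a linear map, mutation at $j$ changes the chart by $x\mapsto x+[c(x)]_+v(c)$.

Suppose that $f\in\cU$ and that $x(f)$ equals a linear form $n$ near a point of $\Gamma\cap c^\perp$. Concavity in the new chart forces $n(v(c))\geq0$. Taking $f=A_k$ shows that every entry $c_k$ of $c$ is non-negative. If $c^\perp$ met the interior of $\Gamma$, then $f=H$ would give $c_4\leq0$. But then $c<0$ on $\Gamma$. So $c^\perp$ meets $\Gamma$ only along $\mathfrak f$, and $c=n_0$.

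Let $\vb s'$ be the mutation of $\vb s$ at $j$, and let $A$ be its new cluster variable. The point $x_0=-m_0\in\mathfrak f$ has coordinates $-\epsilon_{ji}^{\vb s}=\epsilon^{\vb s'}_{ji}$ in both seeds. So $x_0$ is the monomial valuation with value $1$ on $A$ and $0$ on the other variables of $\vb s'$. Since $x_0(H)=1$, the expansion of $H/A$ in $\vb s'$ has no negative powers of $A$. The criterion of \cite{BFZ}, applied in $\vb s'$, gives $H/A\in\cU$.

Each of $H$ and $A$ is a monomial times a polynomial in the $X_i$. The polynomial $1+X_4F_1F_2F_3$ is irreducible, since it is linear in $X_4$ with constant coefficient $1$. So one of $A$ and $H/A$ is a scalar times a Laurent monomial in $A_1,\dots,A_4$. Its exponents are non-negative, because it lies in $\cU$. But $x_0$ is negative on every $A_k$, while $x_0(A)=1$ and $x_0(H/A)=0$. Hence $H/A$ is a scalar.

Now $H$ is $A_4^{-1}z^{-m_0}$ times a polynomial in the $z^{v_i}$ with constant term $1$. So the cluster complex contains the $g$-vector $(-1,-1,-1,17)$. Some cluster chamber therefore has interior points over the negative octant. Join it to the positive chamber by a path crossing finitely many walls. The projection of this path crosses finitely many walls of the Markov diagram. So the negative octant lies in the Markov cluster complex, a contradiction.
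\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seeds}]
Put $\ell=\delta-6x_4$ and
\[
\rho=\max\big(0,\min(-x_1,-x_2,-x_3)\big),\qquad\psi=\min(\ell,\ \ell-3x_1,\ \ell-3x_2,\ \ell-3x_3).
\]
Then $\psi+3\rho=\min_{i\leq3}(\ell-3x_i)$. The four linear forms defining $\psi$ are non-negative on every $v_k$, so they are the valuations of monomials in the $A_k$. Thus $\psi$ and $\psi+3\rho$ are convex in every seed, as are $t$ and $h$. Define
\[
\varphi=-38\,\delta+3\min(38\,t,\rho)+\psi.
\]

Where $t<0$, and on the interior of $\{\rho=0\}$, we have $\varphi=38h+\psi$. Where $t>0$, we have $\varphi=38h+\min(114t+\psi,\,3\rho+\psi)$. So in every chart, $\varphi$ is locally concave away from $\overline{\mathfrak f}$.

Near $\mathfrak f$, the function $\varphi$ is the linear form $-38\delta+114n_0+\ell$. By Lemma~\ref{lem:linear}, it is linear there in every chart. A continuous piecewise linear function which is locally concave outside a set of codimension two is concave. Hence $\varphi$ is convex in every seed.

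Near $\mathfrak f$ we have $d\varphi(m_0)=-114+0+111=-3$. By Lemma~\ref{lem:wall}, there is a short broken line segment which bends on $\mathfrak f$ and whose velocity changes there by $-m_0$. Along it, the slope of $\varphi$ increases by $3$. So $\varphi$ is not convex with respect to broken lines. Lemma~\ref{lem:FG} completes the proof.
\end{proof}

\begin{remark}
This quiver has no reddening sequence, since it contains the Markov quiver \cite{Mul}. We do not know whether such an example exists for a quiver which has one.
\end{remark}

\section{Duality for polytopal sets}

\subsection{Polar duality}

The \emph{polar} of $S\subset U^\trop(\Q)$ is
\[
S^\circ=\{y\in(U^\vee)^\trop(\Q):\lra{s,y}\geq-1\text{ for all }s\in S\}.
\]
If $S$ is bounded, then $0$ is interior to $S^\circ$, by concavity of the pairing. If $0$ is interior to $S$, then $S^\circ$ is bounded, because $\lra{x,y}\leq y(x)$.

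\begin{cor}\label{cor:polar}
Let $S$ be bounded and broken line convex, with $0$ in its interior. Then $S^{\circ\circ}=\overline S$.
\end{cor}

\begin{proof}
The inclusion $\overline S\subset S^{\circ\circ}$ is clear. Put $\varphi_S(x)=-\inf\{t>0:x\in tS\}$. Since $S$ is broken line convex, $(L_\Q,\varphi_S)$ is a convex pair.

Let $x\notin\overline S$, so that $\varphi_S(x)<-1$. Theorem~\ref{thm:cone} gives a real point $y$ with $\lra{\cdot,y}\geq-1$ on $S$ and $\lra{x,y}<-1$. The real points satisfying the first condition form a convex set with nonempty interior. So we may take $y$ rational, and $x\notin S^{\circ\circ}$.
\end{proof}

In full rank, the hypothesis on the origin can be read off from the polar.

\begin{lemma}\label{lem:interior}
Assume that the exchange matrix has full rank. Let $S\ni0$ be bounded and broken line convex. If $S^\circ$ is bounded, then $0$ is interior to $S$.
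\end{lemma}

\begin{proof}
Let $C=\Q_{\geq0}S$. No nonzero real $y$ is non-negative on $C$. By compactness, some finite sum $g$ of theta functions indexed by $C$ has $0$ in the interior of its Newton polytope.

In full rank, the open positive chamber is nonempty. For an integral point $q$ in it, $\tf_q=z^q$, and by (S3) this monomial occurs in no other theta function. Some power of $g$ contains $z^{aq}$ for some $a>0$. So $C$ contains the open positive chamber.

Fix $w$ in this chamber, and put
\[
\varphi(x)=-\inf\{t\geq0:x+_\tf tw\subset C\}.
\]
This is finite, because for large $t$ the Newton polytope of $\tf_x$, translated by $tw$, lies in the chamber. By associativity of $+_\tf$, the pair $(L_\Q,\varphi)$ is convex. Since $\varphi=0$ on $C$, every $y$ supplied by Theorem~\ref{thm:cone}(1) is zero. Hence $\varphi=0$ everywhere. So $C$ is dense and convex, and $C=L_\Q$.
\end{proof}

\subsection{Nef-partitions}\label{sec:nef}

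\begin{definition}
A bounded set $\Delta\subset U^\trop(\Q)$ is \emph{reflexive} if $\Delta=B^\circ$ and $\Delta^\circ=A^\circ$ for finite sets $A,B$ of integral points. A \emph{nef-partition} of $\Delta$ is a tuple $(\varphi_1,\dots,\varphi_r)$ of non-positive tropical functions with
\[
\varphi_1+\dots+\varphi_r=\varphi_\Delta,\qquad\text{where }\varphi_\Delta(x)=-\inf\{t>0:x\in t\Delta\}.
\]
\end{definition}

For a torus these are the usual notions \cite{Bor,BN}. By Corollary~\ref{cor:polar}, a polytopal set with $0$ in its interior which is reflexive in the sense of \cite{FM} is reflexive in our sense.

Fix a nef-partition, and let $E$ be the finite set of nonzero integral points of $\Delta$. The function $\varphi_\Delta$ equals $-1$ on $E$. So $E=E_1\sqcup\dots\sqcup E_r$, where $\varphi_j=-\delta_{ij}$ on $E_i$. Define
\[
\psi_i=\min_{e\in E_i\cup\{0\}}\lra{e,\cdot},\qquad\nabla=\{y:\psi_1(y)+\dots+\psi_r(y)\geq-1\},
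\]
\[
\Delta_i=\{x:\lra{x,\cdot}\geq\psi_i\},\qquad\nabla_i=\{y:\lra{\cdot,y}\geq\varphi_i\}.
\]

\begin{lemma}\label{lem:key}
For all $x$ and $y$, we have $\lra{x,y}\geq-\sum_i\varphi_i(x)\psi_i(y)$.
\end{lemma}

\begin{proof}
Choose a finite set $E'$ in the interior of $\Delta$ whose ordinary convex hull is a neighbourhood of $0$. Since $E^\circ=\Delta^\circ$, Corollary~\ref{cor:polar} shows that $\Delta$ is the closure of $\bconv(E\cup E')$.

Consider the set of points $x$ which admit weights $a_e\geq0$, indexed by $E\cup E'$ and with sum $1$, such that
\[
\phi(x)\geq\sum_ea_e\phi(e)
\]
for every $\phi:U^\trop(\Q)\to\R$ convex with respect to broken lines. This set is closed and broken line convex, and it contains $E\cup E'$. So it contains $\Delta$.

By homogeneity, we may assume $\varphi_\Delta(x)=-1$. Taking $\phi=\varphi_\Delta$ shows that $a_e=0$ on $E'$. Taking $\phi=\varphi_i$ gives $\varphi_i(x)\geq-\sum_{e\in E_i}a_e$. Both sides sum to $-1$ over $i$, so each of these inequalities is an equality. Now take $\phi=\lra{\cdot,y}$.
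\end{proof}

\begin{theorem}\label{thm:borisov}
The set $\nabla$ is reflexive, and $(\psi_1,\dots,\psi_r)$ is a nef-partition of it. Applying the construction to this nef-partition returns $\Delta$ and $(\varphi_1,\dots,\varphi_r)$. We have $\lra{\Delta_i,\nabla_j}\geq-\delta_{ij}$ and
\begin{align*}
\Delta&=(\nabla_1+_\tf\dots+_\tf\nabla_r)^\circ,&\Delta^\circ&=(\Delta_1\cup\dots\cup\Delta_r)^\circ,\\
\nabla&=(\Delta_1+_\tf\dots+_\tf\Delta_r)^\circ,&\nabla^\circ&=(\nabla_1\cup\dots\cup\nabla_r)^\circ.
\end{align*}
If the exchange matrix has full rank, then moreover
\[
\Delta^\circ=\overline{\nabla_1+_\tf\dots+_\tf\nabla_r},\qquad\nabla=\overline{\bconv(\nabla_1\cup\dots\cup\nabla_r)},
\]
and likewise with $\Delta$ and $\nabla$ exchanged.
\end{theorem}

\begin{proof}
The function $\psi=\sum\psi_i$ is tropical. By Theorem~\ref{thm:PL}, $\nabla$ is the polar of a finite set of integral points. Since $\nabla\subset E^\circ=\Delta^\circ$, it is bounded. Also $\varphi_\nabla=\psi$.

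By Theorem~\ref{thm:PL} again, $\varphi_j=\min_{y\in B_j}\lra{\cdot,y}$ for a finite set $B_j\subset\nabla_j$ of integral points. We may assume $0\in B_j$. Put $B=\bigcup B_j$. For $y\in\nabla_j$ and $e\in E_i$, we have $\lra{e,y}\geq\varphi_j(e)=-\delta_{ij}$. Therefore
\begin{equation}\label{eq:psi}
\psi_i\geq-\delta_{ij}\quad\text{on }\nabla_j.
\end{equation}
This gives $\lra{\Delta_i,\nabla_j}\geq-\delta_{ij}$, and it gives $B\subset\bigcup\nabla_j\subset\nabla$.

If $x\in B^\circ$, then $-1\leq\varphi_i(x)\leq0$ for all $i$. Lemma~\ref{lem:key} gives $\lra{x,\cdot}\geq\psi$, so $x\in\nabla^\circ$. Hence $\nabla^\circ=B^\circ=(\bigcup\nabla_j)^\circ$. In particular $\nabla$ is reflexive, with nef-partition $(\psi_i)$.

Let $E_j^\vee$ be the set of integral points of $\nabla$ at which $\psi_j=-1$. The construction applied to $\nabla$ produces the functions $\varphi_j'=\min_{y\in E_j^\vee\cup\{0\}}\lra{\cdot,y}$. By \eqref{eq:psi}, $B_j\subset E_j^\vee\cup\{0\}$, so $\varphi_j'\leq\varphi_j$. For $y\in E_j^\vee$, Lemma~\ref{lem:key} reads $\lra{\cdot,y}\geq\varphi_j$. So $\varphi_j'=\varphi_j$, and the construction is an involution.

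By \eqref{eq:min}, the minimum of $\lra{x,\cdot}$ on $\nabla_1+_\tf\dots+_\tf\nabla_r$ is $\sum\varphi_i(x)=\varphi_\Delta(x)$. So the polar of this sum is $\Delta$. The other two identities follow by symmetry. In full rank, Lemma~\ref{lem:interior} and Corollary~\ref{cor:polar} allow us to take polars once more, which gives the last assertion.
\end{proof}

\begin{remark}
Borisov specifies a nef-partition by the values of support functions at the vertices of $\Delta$. Here those values are not enough, which is why we require $\sum\varphi_i=\varphi_\Delta$ everywhere.

Take the bigon of type $A_2$ in \cite[\S5]{FM}, with vertices $p_1=(-1,1)$ and $p_2=(1,-1)$. We have
\[
\lra{p_1,y}=\min(y_2-y_1,\,2y_2-y_1),\qquad\lra{p_2,y}=\min(y_1-y_2,\,-y_2).
\]
The functions $\varphi_1=\lra{\cdot,(1,0)}$ and $\varphi_2=\lra{\cdot,(1,1)}$ are convex integral support functions, and $\varphi_i(p_j)=-\delta_{ij}$. However, $\lra{(1,0),y}=y_1$, so both sets $\nabla_i$ lie in the tropical half-space $\{y_1\geq1\}$. Their broken line convex hull misses the origin, and so it cannot be reflexive.
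\end{remark}

\end{document}
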